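\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Length spectrum bounds for earthquakes]{A short proof of the length spectrum bounds for earthquakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_0$ be a complete hyperbolic surface of infinite type with an upper bounded geodesic pants decomposition. \v Sari\'c gave conditions on a measured lamination $\mu$ under which the earthquake $E^{\mu}$ takes $X_0$ to a point of the length spectrum Teichm\"uller space $T_{ls}(X_0)$. We give a short and elementary proof of his theorem. One inequality for the length of a closed geodesic after an earthquake controls the cuffs, and an untwisting argument passes from the cuffs to all simple closed geodesics. Neither Fenchel-Nielsen coordinates nor quasiconformal maps are used.
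\end{abstract}

\maketitle

\section{Introduction}

Let $X_0$ be a complete hyperbolic surface of infinite type with a geodesic pants decomposition $\mathcal{P}=\{\alpha_n\}$ that is {\it upper bounded}, meaning that
$$
l_{\alpha_n}(X_0)\leq L_0
$$
for all $n$. A marked complete hyperbolic surface $X$ lies in the {\it length spectrum Teichm\"uller space} $T_{ls}(X_0)$ if the ratio $l_{\beta}(X)/l_{\beta}(X_0)$ stays in a compact subset of $(0,\infty)$ as $\beta$ runs over the set $\mathcal{S}$ of simple closed geodesics (cf. \cite{ALPS}).

A measured lamination $\mu$ deforms $X_0$ by a left earthquake $E^{\mu}:X_0\to X^{\mu}$ (cf. Thurston \cite{Th}). Write $\mu(\beta)$ for the transverse measure of $\beta$, and put
$$
\|\mu\|_{ls}=\sup_{\beta\in\mathcal{S}}\frac{\mu(\beta)}{l_{\beta}(X_0)}.
$$
\v Sari\'c \cite{Sa1} showed that $\|\mu\|_{ls}<\infty$ is necessary for $X^{\mu}\in T_{ls}(X_0)$. It is not sufficient, because the earthquake may shrink the cuffs. His main theorem gives conditions that prevent this. They involve angles and the winding number $w_{\alpha_n}(g_{comp})$, which are recalled in \S\ref{sec:prelim}.

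\vskip .2 cm

\noindent{\bf Theorem 1.} {\it Let $\mu$ be a measured lamination on $X_0$ with $\|\mu\|_{ls}<\infty$. Suppose that there are constants $C_0,C_0'>1$ and $C_1>0$ such that every cuff $\alpha_n$ satisfies at least one of the following:
\begin{enumerate}
\item $\mu(\alpha_n)>C_0\,l_{\alpha_n}(X_0)$;
\item $\mu(\alpha_n)<l_{\alpha_n}(X_0)/C_0'$;
\item some leaf of $\mu$ crosses $\alpha_n$ at an angle at most $\frac{\pi}{2}$;
\item some leaf $g$ of $\mu$ crosses $\alpha_n$ at an angle greater than $\frac{\pi}{2}$, and $w_{\alpha_n}(g_{comp})<C_1/l_{\alpha_n}(X_0)$.
\end{enumerate}
Then $E^{\mu}:X_0\to X^{\mu}$ belongs to $T_{ls}(X_0)$.}

\vskip .2 cm

This contains \cite[Theorem 1]{Sa1}, where $C_0'$ must also exceed a constant depending on $L_0$ and $\|\mu\|_{ls}$, and where (4) includes the requirement that (1) and (2) fail.

The proof in \cite{Sa1}, the only one we know of, compares the measure of a cuff with the translation length of a comparison isometry and estimates traces in several regimes. It then bounds the twists using \cite{Sa2}, and appeals to the description of $T_{ls}(X_0)$ in Fenchel-Nielsen coordinates (cf. \cite{ALPS}, \cite{Sa2}). That description rests in turn on Bishop's quasiconformal maps between pairs of pants \cite{Bi}.

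We use none of these results. Our first step is the following inequality, in which $\theta$ is the angle from $\beta$ to the leaves of $\mu$ (cf. \S\ref{sec:length}).

\vskip .2 cm

\noindent{\bf Theorem 2.} {\it For every closed geodesic $\beta$ on $X_0$,
$$
\Big|\,l_{\beta}(X_0)+\int_{\beta}e^{i\theta}\,d\mu\,\Big|\ \leq\ l_{\beta}(X^{\mu})\ \leq\ l_{\beta}(X_0)+\mu(\beta).
$$}

\vskip .2 cm

Thus a cuff can shrink by a large factor only if its measure is close to its length and the angles are close to $\pi$. Conditions (1) and (2) exclude the former, while (3) and (4) exclude the latter (cf. \S\ref{sec:cuffs}). Our second step shows that, given the upper bound for all curves, a lower bound for the cuffs implies a lower bound for all curves (cf. \S\ref{sec:all}). To estimate a curve $\beta$, we untwist it along the cuffs and apply the {\it upper} bound to the untwisted curve.

Several ingredients come from earlier work. The upper bound in Theorem 2 is standard, and the weaker lower bound $l_{\beta}(X_0)+\int_\beta\cos\theta\,d\mu$ is the one given by Kerckhoff's cosine formula and convexity theorem \cite{Ker}. We have not seen the full lower bound stated before. Its proof adapts an averaging argument used to compare Floquet and Perron eigenvalues (cf. \cite{CGP}). Lemma \ref{lem:angles} is a familiar property of twisting numbers (cf. Minsky \cite{Mi}), and the broken arcs of \S\ref{sec:all} are those of D\'\i az and Series \cite{DS}. Proposition \ref{prop:all} can also be extracted from \cite{ALPS} and \cite{Sa2}, where each twist is bounded by the length of a short transverse curve. The untwisted curve plays that role here for all cuffs at once.

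\section{Earthquakes, angles and winding numbers}
\label{sec:prelim}

Write $X_0=\mathbb{H}^2/G$ and $M=\|\mu\|_{ls}$. Pairs of pants may have cusps. As is implicit in \cite{Sa1}, no leaf of $\mu$ ends in a cusp, since otherwise the cusp opens up and $E^{\mu}$ is not onto. Each cusp then has a neighborhood that misses $\mu$.

We recall the construction of the earthquake (cf. \cite{Th}, \cite{EM}). The lift of $\mu$ determines an injective map $E:\mathbb{H}^2\to\mathbb{H}^2$ that is an isometry on each stratum and has convex image (cf. \cite{BKS}). It also determines a homomorphism $\rho:G\to PSL_2(\mathbb{R})$ with $E\circ B=\rho(B)\circ E$. The homomorphism $\rho_t$ associated with $t\mu$ is continuous in $t$.

Let $B\in G$ correspond to a closed geodesic $\beta$. If $\mu(\beta)=0$, then $\rho(B)$ is conjugate to $B$. Otherwise take a point $x$ on the axis of $B$ that is not on an atom of $\mu$, and cut $[x,Bx]$ into short arcs. Let $m_1,\ldots,m_k$ be the nonzero measures of these arcs, in order. Let $T_j$ be the translation by $m_j$ along a leaf meeting the corresponding arc, directed to the left as seen from $x$. As the subdivision is refined,
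\begin{equation}
\label{eq:cocycle}
T_1\cdots T_kB\ \text{ converges to a conjugate of }\rho(B).
\end{equation}
By $l_{\beta}(X^{\mu})$ we mean the translation length of $\rho(B)$. We check in Corollary \ref{cor:complete} that $X^{\mu}=\mathbb{H}^2/\rho(G)$ is a surface of the required kind.

We use the collar lemma \cite{Bu} in the following form. If all cuffs have length at most $L$, then the open $r$-neighborhoods of distinct lifts of cuffs are disjoint, where $r=r(L)$ is given by $\sinh r\,\sinh\frac L2=1$.

The {\it angle} $\theta\in(0,\pi)$ at which a geodesic $g$ crosses a geodesic $A$ is measured counterclockwise from $A$ to $g$. If $A$ is the imaginary axis and $g$ has endpoints $-a<0<b$, then $\tan^2\frac{\theta}{2}=b/a$. Therefore
$$
\sigma(\theta):=2\log\tan\tfrac{\theta}{2}=\log(b/a)
$$
is the signed distance along $A$ from the orthogonal projection of the initial point of $g$ to that of its terminal point. The positive direction is to the left of someone who crosses $A$ along $g$.

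\begin{lemma}
\label{lem:angles}
If a geodesic lamination crosses a closed geodesic of length $l$ at angles $\theta$ and $\theta'$, then $|\sigma(\theta)-\sigma(\theta')|\leq l$.
\end{lemma}

\begin{proof}
Lift the closed geodesic to the imaginary axis, and the two leaves to geodesics with endpoints $-a,b$ and $-a',b'$. If the inequality fails, some integer multiple $kl$ lies strictly between $\log(a/a')$ and $\log(b/b')$. The lifted leaf with endpoints $-e^{kl}a',e^{kl}b'$ then crosses the one with endpoints $-a,b$, which is impossible.
\end{proof}

Finally, let $P_1,P_2$ be the pairs of pants adjacent to $\alpha_n$, and let $\gamma_j\subset P_j$ be the simple geodesic arc orthogonal to $\alpha_n$ at both ends. For a leaf $g$, let $g_{comp}$ be a component of $g\cap(P_1\cup P_2)$ that crosses $\alpha_n$. The cuffs cut $g_{comp}$ into pieces. The {\it winding number} $w_{\alpha_n}(g_{comp})$ of \cite{Sa1} is the largest number of points in which one piece meets one half of $\gamma_1$ or of $\gamma_2$.

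\section{The length of a closed geodesic under an earthquake}
\label{sec:length}

\begin{proof}[Proof of Theorem 2]
We may assume that $\mu(\beta)>0$. Put $l=l_{\beta}(X_0)$ and
$$
U(t,\theta)=\exp\left(\frac t2\begin{pmatrix}-\cos\theta&\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}\right).
$$
Then $U(t,0)$ is the map $z\mapsto e^{-t}z$. For $0<\theta<\pi$, $U(t,\theta)$ is the translation by $t$ along the geodesic from $-\cot\frac{\theta}{2}$ to $\tan\frac{\theta}{2}$, which crosses the imaginary axis at $i$ with angle $\theta$. For $t>0$ the matrix $U(t,\theta)$ has operator norm $e^{t/2}$. Its entries are nonnegative, and they are positive if $0<\theta<\pi$.

Normalize so that $x=i$ and $B=U(l,0)$. If the axis of $T_j$ crosses $[x,Bx]$ at distance $u_j$ from $x$ with angle $\theta_j$, then $T_j=U(u_j,0)U(m_j,\theta_j)U(-u_j,0)$. The product in (\ref{eq:cocycle}) is therefore
$$
W=U(u_1,0)\,U(m_1,\theta_1)\,U(u_2-u_1,0)\cdots U(m_k,\theta_k)\,U(l-u_k,0).
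$$
Its entries are positive, so $Wv=e^{\tau/2}v$ for a positive vector $v$, where $\tau$ is the translation length of $W$. Taking norms gives $\tau\leq l+\sum m_j$.

For the lower bound, let $\psi\in[0,\pi]$ be the argument of $l+\sum m_je^{i\theta_j}$. On the positive quadrant define
$$
\Phi(y_1,y_2)=(1-\cos\psi)\log y_1+(1+\cos\psi)\log y_2 .
$$
Along an orbit of $t\mapsto U(t,\theta)$, the inequality of arithmetic and geometric means gives
$$
\frac{d\Phi}{dt}=\cos\psi\cos\theta+\frac{\sin\theta}{2}\Big((1-\cos\psi)\frac{y_2}{y_1}+(1+\cos\psi)\frac{y_1}{y_2}\Big)\geq\cos(\theta-\psi).
$$
Applying the factors of $W$ to $v$ one at a time, we get
$$
\tau=\Phi(Wv)-\Phi(v)\geq l\cos\psi+\sum m_j\cos(\theta_j-\psi)=\Big|l+\sum m_je^{i\theta_j}\Big|.
$$
The angle depends continuously on the crossing point, so both bounds pass to the limit in (\ref{eq:cocycle}).
\end{proof}

If $M<\infty$, it follows that
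\begin{equation}
\label{eq:upper}
l_{\beta}(X^{\mu})\leq(1+M)\,l_{\beta}(X_0)\quad\text{for all }\beta\in\mathcal{S}.
\end{equation}
Theorem 2 also shows that the earthquake exists.

\begin{corollary}
\label{cor:complete}
If $M<\infty$, then $\rho$ is induced by a homeomorphism from $X_0$ onto a complete hyperbolic surface $X^{\mu}$ on which $\mathcal{P}$ is a geodesic pants decomposition, and $E$ is onto.
\end{corollary}

\begin{proof}
We use Fricke's classical criterion (cf. \cite{Go}). Three elements of $PSL_2(\mathbb{R})$ are the boundary holonomies of a geodesic pair of pants exactly when they have lifts to $SL_2(\mathbb{R})$ with product $I$ and with traces at most $-2$.

For $0\leq t\leq1$, the homomorphism $\rho_t$ keeps the cusps parabolic. It keeps the cuffs hyperbolic, because the left side in Theorem 2 never vanishes: the integral is either zero or has positive imaginary part. By continuity in $t$, each pair of pants continues to satisfy the criterion, and adjacent pairs of pants stay on opposite sides of their common axis. They therefore glue to a hyperbolic structure $X^{\mu}$ on the surface underlying $X_0$, with holonomy $\rho$.

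This structure is complete, since by (\ref{eq:upper}) and the collar lemma a path that meets infinitely many cuffs has infinite length. Being a union of geodesic pairs of pants, $X^{\mu}$ equals its convex core. Hence the invariant convex set $E(\mathbb{H}^2)$ is the whole plane.
\end{proof}

\section{A lower bound for the cuffs}
\label{sec:cuffs}

\begin{proposition}
\label{prop:cuffs}
There is $c=c(L_0,M,C_0,C_0',C_1)>0$ such that
$$
l_{\alpha_n}(X^{\mu})\geq c\,l_{\alpha_n}(X_0)
$$
for every cuff $\alpha_n$ that satisfies one of the conditions {\rm (1)--(4)}.
\end{proposition}

\begin{proof}
Put $l=l_{\alpha_n}(X_0)$, $r=r(L_0)$ and $\varepsilon=\min\{C_0-1,\,1-1/C_0'\}$. Fix $\eta\in(0,\frac{\pi}{2})$ so small that
$$
M\eta\leq\varepsilon/2\quad\text{and}\quad\cot\eta\geq\sinh(C_1+L_0)/\tanh r .
$$

We claim that under (3) or (4) some leaf crosses $\alpha_n$ at an angle at most $\pi-\eta$. This is clear under (3). Under (4), let $g_{comp}$ cross $\alpha_n$ at angle $\theta$. In $\mathbb{H}^2$, follow it from the crossing point, on a side where $\gamma_1$ starts, until it is at distance $r$ from the lift $A$ of $\alpha_n$. The orthogonal projection of this arc to $A$ has length $u$, where $|\cot\theta|=\sinh u/\tanh r$ by right triangle trigonometry.

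By the collar lemma, the arc projects injectively into a single piece of $g_{comp}$, and each half of $\gamma_1$ has length at least $r$. The lifts of one such half leave $A$ orthogonally at intervals of length $l$, so the arc meets at least $u/l-1$ of them. Hence
$$
u\leq l\,w_{\alpha_n}(g_{comp})+l\leq C_1+L_0 .
$$
Thus $|\cot\theta|\leq\cot\eta$, which proves the claim.

Now let $z=\int_{\alpha_n}e^{i\theta}d\mu$. By Theorem 2 it suffices to bound $|l+z|$ from below.

Suppose that some leaf crosses $\alpha_n$ at an angle at most $\pi-\eta$. By Lemma \ref{lem:angles}, all crossing angles are at most $\pi-\eta'$, where $\eta'\in(0,\eta)$ is defined by $\sigma(\pi-\eta')=\sigma(\pi-\eta)+L_0$. Then $z$ lies in the convex sector $0\leq\arg z\leq\pi-\eta'$, so $|l+z|\geq l\sin\eta'$.

Otherwise $|e^{i\theta}+1|\leq\eta$ at every crossing, and by the claim (1) or (2) holds. Then
$$
|l+z|\geq|l-\mu(\alpha_n)|-\eta\,\mu(\alpha_n)\geq\varepsilon l-\eta Ml\geq\varepsilon l/2 .
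$$
We take $c=\min\{\sin\eta',\varepsilon/2\}$.
\end{proof}

\section{From the cuffs to all simple closed geodesics}
\label{sec:all}

\begin{proposition}
\label{prop:all}
Let $X=X_0$, and let $Y$ be a complete hyperbolic structure on the same surface for which $\mathcal{P}$ is a geodesic pants decomposition. Suppose that, for some $K\geq1$,
$$
l_{\beta}(Y)\leq K\,l_{\beta}(X)\ \text{ for all }\beta\in\mathcal{S},\qquad l_{\alpha_n}(X)\leq K\,l_{\alpha_n}(Y)\ \text{ for all }n.
$$
Then $l_{\beta}(X)\leq K'\,l_{\beta}(Y)$ for all $\beta\in\mathcal{S}$, where $K'=K'(K,L_0)$.
\end{proposition}

\begin{proof}
The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive factors that depend only on $K$ and $L_0$. On both surfaces the cuffs have length at most $KL_0$. Put $r=r(KL_0)$. We may assume that $\beta$ is not a cuff, so it crosses the cuffs $N\geq1$ times.

\vskip .1 cm

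\noindent{\bf Broken arcs.} Let $Z$ be $X$ or $Y$. A lift of the geodesic $\beta$ on $Z$ crosses successive lifts $A_j$ of cuffs, at points $x_j$ and with angles $\theta_j$. We define three $N$-periodic sequences:
\begin{itemize}
\item $\ell_j$ is the length of the cuff covered by $A_j$;
\item $d_j\geq2r$ is the length of the common perpendicular of $A_j$ and $A_{j+1}$;
\item $s_j$ is the signed distance along $A_j$ from the foot of the incoming perpendicular to the foot of the outgoing one, positive to the left.
\end{itemize}
All sums below run over one period, and a superscript indicates the surface. The perpendiculars and the segments between their feet project to a closed curve homotopic to $\beta$, of length
$$
\Lambda_Z(\beta)=\sum(d_j+|s_j|).
$$
Since $d_j\leq d(x_j,x_{j+1})$, we have
\begin{equation}
\label{eq:N}
2rN\leq\sum d_j\leq l_{\beta}(Z).
\end{equation}

A half-plane at distance at least $2r$ from $A_j$ projects orthogonally to within $\kappa$ of the foot of the common perpendicular, where $\sinh\kappa\,\sinh2r=1$. We apply this to the half-planes beyond $A_{j-1}$ and $A_{j+1}$. Their closures contain the points $x_{j\mp1}$ and the endpoints of the lift of $\beta$. As the projection does not increase distances,
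\begin{equation}
\label{eq:shadow}
|s_j|\leq d(x_{j-1},x_{j+1})+2\kappa\quad\text{and}\quad|s_j-\sigma(\theta_j)|\leq2\kappa .
\end{equation}
Summing the first inequality and using (\ref{eq:N}), we obtain
\begin{equation}
\label{eq:broken}
l_{\beta}(Z)\leq\Lambda_Z(\beta)\lesssim l_{\beta}(Z).
\end{equation}

Because $\beta$ is simple, each perpendicular covers a simple arc in a pair of pants. Let $2a_1,2a_2,2a_3$ be the boundary lengths of that pair of pants, with length $0$ for a cusp. The arc joins the first boundary either to the second or to itself. By the hexagon and pentagon formulas \cite{Bu}, its length $d$ satisfies, respectively,
\begin{align*}
2\sinh^2\tfrac d2\,\sinh a_1\sinh a_2&=\cosh a_3+\cosh(a_1-a_2),\\
\sinh^2\tfrac d2\,\sinh^2a_1&=\cosh^2a_2+\cosh^2a_3+2\cosh a_1\cosh a_2\cosh a_3 .
\end{align*}
In both cases $\sinh^2\frac{d_j}{2}\asymp1/(\ell_j\ell_{j+1})$. Since $\ell_j^Y\leq K\ell_j^X$, and $C\sinh t\leq\sinh Ct$ for $C\geq1$ and $t\geq0$, this gives
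\begin{equation}
\label{eq:perp}
d_j^X\lesssim d_j^Y .
\end{equation}

\vskip .1 cm

\noindent{\bf Untwisting.} On $X$, Lemma \ref{lem:angles} shows that the numbers $\sigma(\theta_j)$ belonging to one cuff differ by at most the length of that cuff. By (\ref{eq:shadow}) there are therefore integers $k_j$, depending only on the cuff covered by $A_j$, with
$$
|s_j^X-k_j\ell_j^X|\leq2\kappa+2L_0\quad\text{for all }j.
$$
Let $\beta_0\in\mathcal{S}$ be obtained from $\beta$ by performing $k_j$ right Dehn twists about each cuff that $\beta$ crosses. A Dehn twist inserts one loop around the cuff at every crossing. So, on either surface, the broken arc of $\beta_0$ has the same $d_j$ as that of $\beta$, and it has $s_j-k_j\ell_j$ in place of $s_j$.

By the choice of the $k_j$, together with (\ref{eq:perp}) and (\ref{eq:N}),
$$
\Lambda_X(\beta_0)\leq\sum d_j^X+(2\kappa+2L_0)N\lesssim l_{\beta}(Y).
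$$
Applying (\ref{eq:broken}) and the first hypothesis to $\beta_0$, we get
$$
\Lambda_Y(\beta_0)\lesssim l_{\beta_0}(Y)\leq K\,l_{\beta_0}(X)\leq K\Lambda_X(\beta_0)\lesssim l_{\beta}(Y).
$$
Since $|k_j|\ell_j^Y\leq|s_j^Y|+|s_j^Y-k_j\ell_j^Y|$, it follows that
$$
\sum|k_j|\ell_j^Y\leq\Lambda_Y(\beta)+\Lambda_Y(\beta_0)\lesssim l_{\beta}(Y).
$$
Finally, the second hypothesis gives
\[
l_{\beta}(X)\leq\Lambda_X(\beta)\leq\Lambda_X(\beta_0)+K\sum|k_j|\ell_j^Y\lesssim l_{\beta}(Y).\qedhere
\]
\end{proof}

\section{Conclusions}

\begin{proof}[Proof of Theorem 1]
By Corollary \ref{cor:complete}, $X^{\mu}$ is a marked complete hyperbolic surface with geodesic pants decomposition $\mathcal{P}$. By (\ref{eq:upper}) and Proposition \ref{prop:cuffs}, the surface $Y=X^{\mu}$ satisfies the hypotheses of Proposition \ref{prop:all} with $K=\max\{1+M,1/c\}$. Hence
$$
\frac{1}{K'}\leq\frac{l_{\beta}(X^{\mu})}{l_{\beta}(X_0)}\leq1+M
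$$
for all $\beta\in\mathcal{S}$, and so $X^{\mu}\in T_{ls}(X_0)$.
\end{proof}

The same argument recovers the result on earthquake paths, \cite[Theorem 2]{Sa1}.

\begin{corollary}
Let $\|\mu\|_{ls}<\infty$ and $\mathcal{P}=\mathcal{P}'\cup\mathcal{P}''$. Suppose that every cuff in $\mathcal{P}'$ satisfies {\rm (3)} or {\rm (4)} with a fixed $C_1$, and that $\mu(\alpha_n)/l_{\alpha_n}(X_0)\to0$ along $\mathcal{P}''$, which may be empty. Then $X^{t\mu}\in T_{ls}(X_0)$ for all $t\geq0$.
\end{corollary}

\begin{proof}
Fix $t>0$. Conditions (3) and (4) depend only on the support of $\mu$, so they persist for $t\mu$. All but finitely many cuffs in $\mathcal{P}''$ satisfy (2) for $t\mu$ with $C_0'=2$. The remaining cuffs have positive length on $X^{t\mu}$, so they only change the constant $c$ in the preceding proof.
\end{proof}

\end{document}
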